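\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\def\D{{\mathscr{D}}}
\def\PP{{\mathscr{P}}}
\def\B{{\mathscr{B}}}
\def\C{{\mathscr{C}}}
\def\I{{\mathscr{I}}}
\def\F{{\mathbb{F}}}
\def\Aut{{\mathrm{Aut}}}
\def\Sym{{\mathrm{Sym}}}

\begin{document}

\title[Block-transitive $2$-designs with long chains of partitions]{Block-transitive $2$-designs with long chains of point-partitions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amarra, Devillers and Praeger proved that, for each $s\geq2$, infinitely many $2$-designs have a block-transitive group preserving a chain of point-partitions of length $s$. We give a self-contained proof of a few lines, using the translation groups of the classical symplectic designs. It rests on the fact that a nonconstant affine function over $\F_2$ takes its two values equally often. We also give a direct proof of their criterion for a point set to generate a $2$-design under the stabiliser of a chain. The symplectic designs provide, in addition, uniform chains of every length, grids of every dimension, and every finite poset of partitions, which answers questions from three papers on this subject.
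\end{abstract}

\maketitle

\section{Introduction}

Let $\PP$ be a set of $v$ \emph{points}, and let $\B$ be a set of $k$-subsets of $\PP$, called \emph{blocks}. If every two distinct points lie together in exactly $\lambda$ blocks, then $\D=(\PP,\B)$ is a $2$-$(v,k,\lambda)$ \emph{design}. The permutations of $\PP$ that send blocks to blocks form the group $\Aut(\D)$. A subgroup $G$ of $\Aut(\D)$ is \emph{block-transitive} if $\B$ is a single orbit $B^G=\{B^g\mid g\in G\}$. A partition of $\PP$ is \emph{$G$-invariant} if $G$ permutes its classes.

In 1989 Delandtsheer and Doyen \cite{DD} showed that a block-transitive group can have a nontrivial invariant partition only when $v\leq\big(\binom k2-1\big)^2$. Cameron and Praeger \cite{CP93} then described general constructions of designs having such a partition. Thirty years later, Amarra, Devillers and Praeger \cite{ADP} proved that arbitrarily many invariant partitions can be nested one inside another. Our aim is to give a simpler proof of that result.

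The idea is that the translations of a vector space preserve the partition into cosets of \emph{every} subspace. So all that is needed is a $2$-design whose blocks are the translates of one subset of a vector space of large dimension. Over $\F_2$, the solution set of $x_1y_1+\dots+x_ny_n=1$ is such a subset.

\subsection{Statements of the main results}

For partitions $\C'$ and $\C$ of $\PP$, the notation $\C'\prec\C$ means that $\C'$ refines $\C$ and $\C'\neq\C$. We follow the terminology of \cite{ADP}.

\begin{definition}
An \emph{$s$-chain} on $\PP$ is a sequence of partitions
\begin{equation}\label{eq:chain}
\C_0\prec\C_1\prec\dots\prec\C_s=\{\PP\},
\end{equation}
where $\C_0$ is the partition into singletons. A group $G\leq\Sym(\PP)$ is \emph{$s$-chain-imprimitive} if it is transitive and all members of some $s$-chain are $G$-invariant.
\end{definition}

The existence theorem is the following. Its whole proof is in Subsection~\ref{sub:con}, which can be read on its own.

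\begin{theorem}[{\cite[Theorem 1.2]{ADP}}]\label{thm:ex}
For every $s\geq2$ there are infinitely many $2$-designs $\D$ such that some subgroup of $\Aut(\D)$ is both block-transitive and $s$-chain-imprimitive.
\end{theorem}

The other principal result of \cite{ADP} is a test for a subset to generate such a design. We say that the chain \eqref{eq:chain} has \emph{type} $(e_1,\dots,e_s)$ if, for each $i$, every $\C_i$-class is a union of $e_i$ classes of $\C_{i-1}$. The $\C_i$-classes then have size $c_i:=e_1\cdots e_i$, with $c_0=1$ and $c_s=v$. The stabiliser of the chain is the iterated wreath product $W=S_{e_1}\wr\dots\wr S_{e_s}$. For $C\in\C_{i-1}$, we write $C^+$ for the $\C_i$-class containing $C$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.5]{ADP}}]\label{thm:crit}
Let $s\geq2$, and let \eqref{eq:chain} be a chain of type $(e_1,\dots,e_s)$ with stabiliser $W$. Let $B$ be a $k$-subset of $\PP$, put $x_C:=|B\cap C|$ for each class $C$, and consider the equations
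\begin{equation}\label{eq:crit}
\sum_{C\in\C_{i-1}}x_C\,(x_{C^+}-x_C)=\frac{k(k-1)}{v-1}\,(e_i-1)\,c_{i-1}\qquad(1\leq i\leq s).
\end{equation}
\begin{enumerate}[{\rm(a)}]
\item If $(\PP,B^G)$ is a $2$-design for some $G\leq W$, then \eqref{eq:crit} holds.
\item If \eqref{eq:crit} holds, then $(\PP,B^W)$ is a $2$-design on which $W$ is block-transitive and $s$-chain-imprimitive.
\item If \eqref{eq:crit} holds, then both sides of each equation are even integers, and $v-1$ divides $\binom k2\gcd(e_1-1,\dots,e_s-1)$.
\end{enumerate}
\end{theorem}

Since $\C_0$ consists of singletons, the left side of \eqref{eq:crit} for $i=1$ equals $\sum_{C\in\C_1}x_C(x_C-1)$, and this is how it is written in \cite{ADP}.

In the explicit examples of \cite{ADP} the group is the whole of $W$. Our construction yields examples of this kind too, with a wide choice of types. A chain is \emph{uniform} if its type is $(e,\dots,e)$ for some $e$.

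\begin{corollary}\label{cor:type}
Let $s\geq2$, and let $e_1,\dots,e_s\geq2$ be powers of $2$ whose product $v$ is a square with $v\geq16$. Then $S_{e_1}\wr\dots\wr S_{e_s}$ is block-transitive on a $2$-design with $v$ points and block size $(v-\sqrt v)/2$. In particular, for each $s\geq2$, infinitely many $2$-designs admit the full stabiliser of a uniform $s$-chain as a block-transitive group.
\end{corollary}

Chains play no special role in the argument. A transitive group is \emph{$s$-grid-imprimitive} \cite{grids} if $\PP$ can be written as $\Delta_1\times\dots\times\Delta_s$, with all $|\Delta_i|\geq2$, so that the group lies in $\Sym(\Delta_1)\times\dots\times\Sym(\Delta_s)$. For a poset $\I$, a transitive group is \emph{$\I$-imprimitive} \cite{posets} if some family of its invariant partitions, ordered by refinement, is isomorphic to $\I$.

\begin{corollary}\label{cor:poset}
Let $\I$ be a finite poset with $s\geq2$ elements. Then infinitely many $2$-designs admit a block-transitive group that is both $s$-grid-imprimitive and $\I$-imprimitive.
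\end{corollary}

Corollary~\ref{cor:type} answers \cite[Question 3]{ADP}, which asks for infinitely many uniform examples with $s\geq3$, and for any with $s\geq5$. Corollary~\ref{cor:poset} answers \cite[Question 1.5(a),(b)]{grids} on grids of dimension at least $4$, and it answers \cite[Question 1]{posets} for finite posets.

\subsection{Commentary on earlier proofs and constructions}

We know of three earlier proofs of Theorem~\ref{thm:ex}. Two of them, by \cite[Construction 4.4]{ADP} and by the flag-transitive designs of \cite{flag}, first establish Theorem~\ref{thm:crit} and then solve its equations for specially chosen $e_i$. The third and shortest opens \cite[Section 4]{ADP}. It takes from Singer's theorem \cite{Singer} a cyclic group acting regularly on the points and on the lines of $\mathrm{PG}(2,q)$, and it obtains a long chain of subgroups by factorising $q^2+q+1$ for $q=p^{2^{s-1}}$ \cite[Lemma 4.1]{ADP}.

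From that third proof we borrow the use of a regular group and the cosets of its subgroups. We replace the cyclic group by an elementary abelian one, in which long chains of subgroups are automatic. The proof then needs neither Singer's theorem nor a factorisation, and it does not use Theorem~\ref{thm:crit}. It does not give the additional properties of the earlier examples, such as $\lambda=1$ or flag-transitivity.

The designs we use are not new. They are the symplectic designs studied by Kantor \cite{Kantor}. Their base blocks are difference sets of the kind constructed by Menon \cite{Menon}, and the calculation in Proposition~\ref{prop:des} is the standard one for a quadratic bent function; see Dillon \cite{Dillon} and Rothaus \cite{Rothaus}. As with $\mathrm{PG}(2,q)$, the full automorphism group is $2$-transitive, and it is a subgroup that preserves the partitions. Cameron and Praeger \cite{CP16} exhibited flag-transitive, point-imprimitive groups on these designs, and the one with $16$ points appears in \cite{grids} as a $3$-grid-imprimitive example. Our contribution is the observation that this family proves Theorem~\ref{thm:ex} and the two corollaries. To our knowledge this has not been recorded before.

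The proof of Theorem~\ref{thm:crit} in \cite{ADP} quotes the orbit theorem for generalised wreath products from \cite{BPRS}, together with \cite[Propositions 1.1 and 1.3]{CP93}. Ours rests on the same double count that underlies \cite[Proposition 1.3]{CP93}. The saving is that we read each equation in \eqref{eq:crit} as an equality of two averages. This treats all subgroups of $W$ at once, and the only group theory required is Lemma~\ref{lem:pairs}.

\section{Chain structures and their stabilisers}\label{sec:chain}

Given a chain of type $(e_1,\dots,e_s)$, number the $\C_{i-1}$-classes inside each $\C_i$-class by the elements of $\Delta_i:=\{1,\dots,e_i\}$. This identifies $\PP$ with $\Delta_1\times\dots\times\Delta_s$, in such a way that two points share a $\C_i$-class exactly when they agree in all coordinates after the $i$th. The wreath product $W$ consists of the maps
\[
(\delta_1,\dots,\delta_s)\longmapsto(\delta_1^{g_1},\dots,\delta_s^{g_s}),
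\]
where each $g_j\in\Sym(\Delta_j)$ may depend arbitrarily on the later coordinates $\delta_{j+1},\dots,\delta_s$. These are precisely the permutations preserving the chain, and $W$ is clearly transitive on $\PP$.

For $1\leq i\leq s$, let $O_i$ be the set of ordered pairs of points that share a $\C_i$-class but not a $\C_{i-1}$-class. Equivalently, the last coordinate in which the two points differ is the $i$th. The sets $O_i$ are $W$-invariant, they partition the ordered pairs of distinct points, and
\begin{equation}\label{eq:O}
|O_i|=v(c_i-c_{i-1})=v(e_i-1)c_{i-1}.
\end{equation}

\begin{lemma}\label{lem:pairs}
The group $W$ is transitive on each $O_i$.
\end{lemma}

\begin{proof}
Let $(\alpha,\beta),(\alpha',\beta')\in O_i$. For $j\geq i$ we have $\alpha_j=\beta_j$ if and only if $\alpha'_j=\beta'_j$, so a single permutation $g_j$ sends $\alpha_j$ to $\alpha'_j$ and $\beta_j$ to $\beta'_j$. For $j<i$ the points $\alpha$ and $\beta$ differ in a later coordinate, so $g_j$ may be chosen separately for each of them to achieve the same.
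\end{proof}

\section{Proof of Theorem \ref{thm:crit}}

\begin{proof}[Proof of Theorem~$\ref{thm:crit}$]
Let $n_i$ be the left side of \eqref{eq:crit}. It counts the pairs in $O_i$ with both points in $B$: choose the first point in some $C\in\C_{i-1}$, and the second in $C^+\setminus C$. Let $G\leq W$ and $b:=|B^G|$. Each block in $B^G$ contains $k(k-1)$ ordered pairs of distinct points, of which $n_i$ lie in $O_i$. Hence the average number of blocks containing a pair is
\[
\lambda_i:=\frac{b\,n_i}{|O_i|}\quad\text{over $O_i$},\qquad\text{and}\qquad
\overline\lambda:=\frac{b\,k(k-1)}{v(v-1)}\quad\text{over all pairs of distinct points}.
\]
By \eqref{eq:O}, \emph{the $i$th equation in \eqref{eq:crit} says exactly that $\lambda_i=\overline\lambda$.}

(a) In a $2$-design all these averages are equal.

(b) If $G=W$, then by Lemma~\ref{lem:pairs} every pair in $O_i$ lies in exactly $\lambda_i$ blocks. So \eqref{eq:crit} implies that every pair of distinct points lies in $\overline\lambda$ blocks. The stated properties of $W$ hold by definition.

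(c) Reversing pairs shows that $n_i$ is even. Thus, by \eqref{eq:crit}, $v-1$ divides $\binom k2(e_i-1)c_{i-1}$. The factor $c_{i-1}$ divides $v$, so it is coprime to $v-1$. Therefore $v-1$ divides $\binom k2(e_i-1)$ for every $i$, and hence it divides the greatest common divisor of these numbers.
\end{proof}

\section{Constructions of chain-imprimitive designs}

\subsection{The symplectic designs}\label{sub:con}

For $x,y\in\F_2^n$ write $x\cdot y=x_1y_1+\dots+x_ny_n$.

\begin{construction}\label{con}
For $n\geq2$, let $\PP=\F_2^n\times\F_2^n$, let $T$ be the group of translations of $\PP$, and set
\[
B:=\{(x,y)\in\PP\mid x\cdot y=1\},\qquad \D_n:=(\PP,B^T).
\]
\end{construction}

\begin{proposition}\label{prop:des}
$\D_n$ is a $2$-$(v,k,\lambda)$ design with $v=4^n$, $k=2^{n-1}(2^n-1)$ and $\lambda=k-v/4$.
\end{proposition}

\begin{proof}
Each $x\neq0$ has $x\cdot y=1$ for $2^{n-1}$ vectors $y$, which gives the value of $k$. Let $u=(a,b)$ be a nonzero element of $\PP$. A point $(x,y)$ lies in exactly one of $B$ and $B+u$ if and only if
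\[
1=x\cdot y+(x+a)\cdot(y+b)=x\cdot b+a\cdot y+a\cdot b.
\]
As $(a,b)\neq0$, this equation defines an affine hyperplane, which has $v/2$ points. Hence $B+u\neq B$ and $|B\cap(B+u)|=k-v/4$. In particular, the blocks $B+t$, for $t\in\PP$, are distinct. Now $\alpha\in B+t$ if and only if $t\in B+\alpha$. So the number of blocks containing distinct points $\alpha$ and $\beta$ is
\[
|(B+\alpha)\cap(B+\beta)|=|B\cap(B+\alpha+\beta)|=k-v/4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:ex}$]
Take any $n\geq2$ with $2n\geq s$, and choose subspaces $0=U_0<U_1<\dots<U_s=\PP$. The partitions of $\PP$ into cosets of the $U_i$ are $T$-invariant and form an $s$-chain, and $T$ is transitive on the points and on the blocks of $\D_n$. Different values of $n$ give designs with different numbers of points.
\end{proof}

\subsection{The designs of Amarra, Devillers and Praeger}

Although it is not needed for any of our results, we note that the family in \cite[Construction 4.4]{ADP} can also be verified briefly. Adding the first $i$ equations in \eqref{eq:crit} counts the pairs from the block that share a $\C_i$-class. So, for any $k$-subset, the system \eqref{eq:crit} is equivalent to
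\begin{equation}\label{eq:cum}
\sum_{C\in\C_i}x_C(x_C-1)=\frac{k(k-1)}{v-1}\,(c_i-1)\qquad(1\leq i\leq s).
\end{equation}
Conditions of this shape were given for grids in \cite[Theorem 1.3]{grids}.

For an integer $p\geq2$ put $q_i=p^{2^{i-1}}$, $e_1=p^2+p+1$ and $e_{i+1}=q_i^2-q_i+1$. The identity $(q^2+q+1)(q^2-q+1)=q^4+q^2+1$ gives $c_i=q_i^2+q_i+1$. Fix classes $K_1\subset\dots\subset K_s$ with $K_i\in\C_i$. The block in \cite{ADP} has $p+1$ points in $K_1$ and, for $1\leq i<s$, one point in each $\C_i$-class inside $K_{i+1}\setminus K_i$. By induction it meets $K_i$ in $q_i+1$ points, and it meets every other $\C_i$-class in at most one point. Thus the left side of \eqref{eq:cum} is $(q_i+1)q_i=c_i-1$. The case $i=s$ gives $k(k-1)=v-1$, so \eqref{eq:cum} holds and Theorem~\ref{thm:crit}(b) applies.

\section{Uniform chains, grids and posets}

In this section $\PP$, $T$ and $B$ are as in Construction~\ref{con}.

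\begin{proof}[Proof of Corollary~$\ref{cor:type}$]
Write $v=4^n$, and choose the subspaces in the proof of Theorem~\ref{thm:ex} so that $|U_i|=e_1\cdots e_i$. Their cosets form a chain of type $(e_1,\dots,e_s)$ whose stabiliser $W$ contains $T$. By Proposition~\ref{prop:des} and Theorem~\ref{thm:crit}(a), the set $B$, of size $(v-\sqrt v)/2$, satisfies \eqref{eq:crit}. By Theorem~\ref{thm:crit}(b), $(\PP,B^W)$ is a $2$-design. For the last assertion take $e_1=\dots=e_s=4^m$ with $m=1,2,\dots$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:poset}$]
Let $\I=(\{1,\dots,s\},\preccurlyeq)$. For any $m\geq1$ take $n=ms$, and identify $\PP$ linearly with a product of $s$ copies of $\F_2^{2m}$. A translation acts on each factor separately, so the group $T$, which is block-transitive on $\D_n$, is $s$-grid-imprimitive. Let $V_i$ be the sum of the factors indexed by those $j$ with $j\preccurlyeq i$. Then $V_i\leq V_{i'}$ if and only if $i\preccurlyeq i'$. So the partitions into cosets of $V_1,\dots,V_s$, which are $T$-invariant, form a poset isomorphic to $\I$.
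\end{proof}

\begin{remark}
In an $s$-chain preserved by a transitive group, the class size at least doubles at each step, so $v\geq2^s$. For every even $s\geq4$ the design $\D_{s/2}$ attains this bound, and for odd $s\geq3$ the design $\D_{(s+1)/2}$ is within a factor of $2$ of it. By comparison, the designs in \cite[Construction 4.4]{ADP} have more than $2^{2^s}$ points.
\end{remark}

\end{document}
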